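\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dff}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\db}[1]{[\![#1]\!]}
\newcommand{\ol}{\overline}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\title[Splitting along arbitrary curves and arcs]{Splitting the Goldman--Turaev Lie bialgebra and its skein quantization along arbitrary curves and arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ashton and Rivera described the Goldman--Turaev Lie bialgebra of an oriented surface through the loops and paths on the two sides of one separating simple closed curve. We prove a splitting theorem along any finite system of disjoint simple closed curves and arcs, over any commutative ring. Loops and cyclic words of paths in the cut surface form a graded involutive Lie bialgebra, and the Goldman--Turaev Lie bialgebra is its quotient by three types of relation for each closed curve and two for each arc. The construction corrects the earlier one for paths with a common endpoint. It also recovers the operations on paths, so it can be iterated. We deduce a normal form for the quotient, and we lift the splitting theorem to the HOMFLYPT skein algebra and to Turaev's skein bialgebra.
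\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be an oriented surface, and let $L^\circ(\Sigma)$ be the free module on the free homotopy classes of non-contractible loops in $\Sigma$. Smoothing the crossings between two loops gives Goldman's bracket \cite{Gol86}. Smoothing the self-crossings of one loop gives Turaev's cobracket \cite{Tur91}. With these operations $L^\circ(\Sigma)$ is an involutive Lie bialgebra \cite{Tur91,Cha04}, the Goldman--Turaev (GT) Lie bialgebra. Turaev showed that it is the classical limit of a skein bialgebra of links in the cylinder over $\Sigma$.

In this article we reconstruct both structures from the surface obtained by cutting $\Sigma$ along an arbitrary compact one-manifold. Our starting point is the Seifert--van Kampen theorem of Ashton and Rivera \cite{AR26}. For one simple closed curve separating $\Sigma$ into $\Sigma_1$ and $\Sigma_2$, they define a bracket and a cobracket on
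\[L^\circ(\Sigma_1)\oplus L^\circ(\Sigma_2)\oplus(P_1\boxtimes P_2),\]
where the last summand is spanned by cyclic words of paths lying alternately in the two sides. They map this module onto $L^\circ(\Sigma)$ and list generators of the kernel. They also propose an analogous decomposition of skein algebras as a goal. Their theorem does not cover non-separating curves, systems of curves, or arcs, and it does not reconstruct the paths of $\Sigma$. Moreover, their double bracket is set to zero on paths with a common endpoint. With that convention their map can fail to preserve the bracket of two words that share a point (Remark \ref{comparison}). We therefore use their formulas but none of their theorems.

The local operations are the action, coaction and intersection pairing of Kawazumi and Kuno \cite{KK15}. At common endpoints we use the skew-symmetric pairing of Massuyeau and Turaev \cite{MT14}; see \cite{AOS20} for several marked points. The passage from a double bracket to a bracket on cyclic words goes back to Van den Bergh \cite{VdB08}. Our main device is to let curves cross the cut only at finitely many \emph{gates}, each of which is open in one direction. We borrow the word from Turaev \cite{Tur20}, whose gates are crossed in both directions. Since no cancellation can occur at a one-way gate, the cyclic words embed in the GT Lie bialgebra of an auxiliary surface and inherit its identities.

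More precisely, a gate of a surface $S$ is an ordered pair of boundary points. A path that ends at the first may be followed by a path that starts at the second. For a finite set $I$ of gates, let $\Cyc(P)$ be the span of the cyclic words of homotopy classes of paths formed in this way. Let $S_I$ be $S$ with one band attached for each gate.

\begin{introthm}[Theorem \ref{embedding}]\label{intro1}
The formulas of Section \ref{algebra} make $W=L^\circ(S)\oplus\Cyc(P)$ an involutive Lie bialgebra over any commutative ring, graded by word length. Concatenation embeds $W$ in $L^\circ(S_I)$.
\end{introthm}

Now let $C\subset\Sigma$ be any finite union of disjoint simple closed curves and properly embedded arcs. Its components may be non-separating, parallel or inessential. Let $S$ be $\Sigma$ cut along $C$, and place two oppositely directed gates on each component of $C$. Our main result is as follows.

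\begin{introthm}[Theorem \ref{splitting}]\label{intro2}
Concatenation is a surjective morphism of Lie bialgebras
\[\varphi\colon L^\circ(S)\oplus\Cyc(P)\longrightarrow L^\circ(\Sigma).\]
Its kernel is spanned by the U-turn relations \eqref{U1} and \eqref{U2}, taken for three paths in each closed component of $C$ and two paths in each arc. The modules of paths of $\Sigma$, with their action, coaction and double bracket, are recovered from linear words in the same way.
\end{introthm}

The surjection can be refined to an isomorphism. Let $\ol W$ be obtained from $W$ by discarding the words with a letter parallel to $C$ and by allowing loops in $C$ to pass from one side of the cut to the other.

\begin{introthm}[Theorem \ref{normalform}]\label{intro3}
If no closed component of $C$ is contractible, concatenation gives an isomorphism of modules $\ol W\cong L^\circ(\Sigma)$ under which word length is the geometric intersection number with $C$. The operations of $W$ descend to $\ol W$, and identify it with the associated graded Lie bialgebra of $L^\circ(\Sigma)$ for the filtration by this number.
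\end{introthm}

For the skein version, cyclic words are replaced by tangles over $S$, modulo commutators with one finite Hecke algebra for each gate. These form a graded algebra $\cQ$.

\begin{introthm}[Theorems \ref{skeinsplitting} and \ref{quantization}]\label{intro4}
For every $C$, gluing is a surjective algebra morphism from $\cQ$ to the HOMFLYPT skein algebra of $\Sigma$, with kernel spanned by U-turn relations. For the skein relations $K_+-K_-=zK_0$ and $K\sqcup\bigcirc=0$, it is a morphism of bialgebras whose classical limit is $\varphi$.
\end{introthm}

Several earlier results are close to these. Chas computed the GT Lie bialgebra of a surface with boundary through reduced cyclic words \cite{Cha04}. She also used amalgams and HNN extensions to study the bracket with a simple curve \cite{Cha10}. The bijection of bases in Theorem \ref{intro3} is the conjugacy theorem of Bass--Serre theory \cite{Ser80}. Skein modules can be glued over the whole skein category of the cut \cite{Wal06,Coo23}, and G\'omez Garc\'ia \cite{GG26} proved that Turaev's coproduct on framed surfaces is compatible with cutting and gluing. What Theorem \ref{intro4} adds is a graded bialgebra that is built from one-way strands alone, quantizes $W$, and presents the skein bialgebra of any oriented surface. When $S$ is a disc with one gate, the same construction gives the algebra of closed braids in the annulus, as in \cite{Tur88}.

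Section \ref{algebra} contains the algebraic formulas. Section \ref{geometry} applies them to surfaces and proves Theorem \ref{intro1}. Theorems \ref{intro2} and \ref{intro3} are proved in Section \ref{split}, and Theorem \ref{intro4} in Section \ref{skein}. Two verifications are deferred to the Appendix.

\section{Path Data and the Weaving Construction}\label{algebra}

Modules are taken over a commutative ring $\Bbbk$. We write $a\wedge b=a\otimes b-b\otimes a$, and we use superscripts $1,2$ for the factors of a tensor, with summation understood.

\subsection{Path data}

\begin{dff}
A \emph{path datum} consists of a Lie bialgebra $(L,[-,-],\delta)$, two disjoint finite sets of \emph{sources} and \emph{sinks}, a module $P(x,y)$ for each source $x$ and sink $y$, and linear maps
\begin{gather*}
\rho\colon L\otimes P(x,y)\to P(x,y),\qquad \sigma\colon P(x,y)\to L\otimes P(x,y),\\
\db{-,-}\colon P(x,y)\otimes P(x',y')\to P(x,y')\otimes P(x',y).
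\end{gather*}
\end{dff}

These are the operations of a double Lie bimodule \cite{AR26}. We impose no axioms on $\rho$, $\sigma$ and $\db{-,-}$. The identities we need will be proved for the data of surfaces.

\subsection{Gates and words}
A \emph{gate} is a pair $i=(i^-,i^+)$ consisting of a sink $i^-$ and a source $i^+$. Fix a set $I$ of pairwise disjoint gates. The sources and sinks that belong to no gate are called \emph{free}.

A \emph{word} is a tensor $f_0f_1\cdots f_n$ of elements of the modules $P(x,y)$, called its \emph{letters}, such that for each $k\geq1$ there is a gate $i$ with $f_{k-1}$ ending at $i^-$ and $f_k$ starting at $i^+$. A gate may occur any number of times. For $x$ and $y$ free, let $T(x,y)$ be the module of words from $x$ to $y$. The module of \emph{cyclic words} is
\[\Cyc(P)=\bigoplus_{n\geq1}\Big(\bigoplus_{i_1,\dots,i_n\in I}P(i_1^+,i_2^-)\otimes P(i_2^+,i_3^-)\otimes\cdots\otimes P(i_n^+,i_1^-)\Big)\Big/\text{rotation}.\]
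We write cyclic words as $|f_1\cdots f_n|$, with indices modulo $n$. Put $W=L\oplus\Cyc(P)$, graded by the number of letters, with $L$ in degree $0$.

\subsection{The bracket and the cobracket}
For $F=|f_1\cdots f_n|$, let $F_k=f_{k+1}\cdots f_{k-1}$ be the possibly empty string left after deleting $f_k$. Let $G=|g_1\cdots g_m|$ and $\gamma\in L$. Following \cite{AR26}, we extend $[-,-]$ and $\delta$ to operations $\{-,-\}$ and $\Delta$ on $W$ by
\begin{align}
\{\gamma,F\}&=-\{F,\gamma\}=\sum_k|\rho(\gamma,f_k)F_k|,\notag\\
\{F,G\}&=\sum_{k,l}\big|\db{f_k,g_l}^1\,G_l\,\db{f_k,g_l}^2\,F_k\big|,\label{bracket}\\
\Delta F&=\sum_k\sigma(f_k)^1\wedge|\sigma(f_k)^2F_k|\notag\\
&\quad+\sum_{k\neq l}\big|\db{f_k,f_l}^2f_{k+1}\cdots f_{l-1}\big|\otimes\big|\db{f_k,f_l}^1f_{l+1}\cdots f_{k-1}\big|.\label{cobracket}
\end{align}
Both operations preserve the total degree.

\subsection{Operations on linear words}
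Let $u=f_0\cdots f_n$ and $w=g_0\cdots g_m$ be words with free ends. Write $u_{<k}$ and $u_{>k}$ for the strings before and after $f_k$. Define
\begin{align}
\rho(\gamma,w)&=\sum_lw_{<l}\,\rho(\gamma,g_l)\,w_{>l},\notag\\
\rho(F,w)&=\sum_{k,l}w_{<l}\,\db{f_k,g_l}^2\,F_k\,\db{f_k,g_l}^1\,w_{>l},\label{action}\\
\sigma(u)&=\sum_k\sigma(f_k)^1\otimes u_{<k}\,\sigma(f_k)^2\,u_{>k}\notag\\
&\quad+\sum_{k<l}\big|\db{f_k,f_l}^2f_{k+1}\cdots f_{l-1}\big|\otimes u_{<k}\,\db{f_k,f_l}^1\,u_{>l},\label{coaction}\\
\db{u,w}&=\sum_{k,l}u_{<k}\,\db{f_k,g_l}^1\,w_{>l}\otimes w_{<l}\,\db{f_k,g_l}^2\,u_{>k}.\label{double}
\end{align}
In \eqref{action} the $f_k$ are the letters of the cyclic word $F$. We refer to all the operations of this section as the \emph{weaving operations} on $(W,T)$.

\section{The Goldman--Turaev Lie Bialgebra and its Path Datum}\label{geometry}

Surfaces are oriented and need not be connected. Curves are oriented and are taken in general position.

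\subsection{The Goldman--Turaev Lie bialgebra}
Let $L^\circ(S)$ be the free module on the free homotopy classes of loops in $S$, modulo all contractible classes. Write $\epsilon(p;\alpha,\beta)=\pm1$ for the sign of a crossing $p$ of two curves. For loops $\alpha,\beta$, let $\alpha_p\beta$ be their product based at $p$. At a self-crossing $p$ of $\alpha$, order the two branches. Let $\epsilon(p)$ be the sign of this ordered pair, and let $\alpha_{1,p}$ and $\alpha_{2,p}$ be the subloops leaving $p$ along the first and second branch. Put
\[[\alpha,\beta]=\sum_{p\in\alpha\cap\beta}\epsilon(p;\alpha,\beta)\,\alpha_p\beta,\qquad\delta(\alpha)=\sum_p\epsilon(p)\,\alpha_{1,p}\wedge\alpha_{2,p}.\]

\begin{thm}[\cite{Gol86,Tur91,Cha04}]\label{GT}
These operations are well defined and make $L^\circ(S)$ a Lie bialgebra. It is involutive, that is, $[-,-]\circ\delta=0$.
\end{thm}

\subsection{The Kawazumi--Kuno operations}
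Choose disjoint finite sets of sources and sinks in $\partial S$. Let $P(x,y)=P_S(x,y)$ be the free module on the homotopy classes of paths from $x$ to $y$. For a loop $\gamma$ and paths $f,g$, put
\begin{gather*}
\rho(\gamma,f)=\sum_{p\in\gamma\cap f}\epsilon(p;\gamma,f)\,\gamma_pf,\qquad
\sigma(f)=\sum_q\epsilon(q)\,f_q\otimes f_{\setminus q},\\
\kappa(f,g)=\sum_{p\in f\cap g}\epsilon(p;f,g)\,f_pg\otimes g_pf.
\end{gather*}
Here $\gamma_pf$ is $f$ with $\gamma$ inserted at $p$, and $f_pg$ runs along $f$ up to $p$ and along $g$ afterwards. In $\sigma$, the point $q$ runs over the self-crossings of $f$, with the earlier branch first. The loop $f_q$ is the part of $f$ between its two visits to $q$, and $f_{\setminus q}$ is the remaining path.

By \cite{KK15}, $\rho$ and $\sigma$ depend only on homotopy classes, loops being taken in $L^\circ(S)$. The same holds for $\kappa$ on paths whose four endpoints are distinct points of $\partial S$.

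\subsection{The double bracket at common endpoints}
Thicken the sources and sinks to disjoint intervals of $\partial S$, called \emph{windows}, and let endpoints move in their windows. This changes neither $P(x,y)$ nor $\rho$ and $\sigma$.

Represent two classes by paths $f,g$ with four distinct endpoints. If they start in the same window, put $s(f,g)=1$ when $g$ starts to the left of $f$, as seen in the direction of travel, and $s(f,g)=-1$ otherwise. If they start in different windows, put $s(f,g)=0$. Define $t(f,g)$ in the same way from the terminal points. Over $\Z[\frac12]$, set
\begin{equation}\label{average}
\db{f,g}=\kappa(f,g)+\tfrac12s(f,g)\,g\otimes f-\tfrac12t(f,g)\,f\otimes g.
\end{equation}
Up to normalization and conventions, this is the double bracket of \cite{MT14,AOS20}.

\begin{lem}
The element $\db{f,g}$ depends only on the classes of $f$ and $g$.
\end{lem}

\begin{proof}
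Two pairs of representatives with the same $s$ and $t$ are related by a homotopy during which the four endpoints stay distinct, so they have the same $\kappa$. If $s=1$, drag the initial point of $g$ past that of $f$. This lowers $s$ by $2$ and creates one positive crossing, which adds $g\otimes f$ to $\kappa$. If $t=1$, drag the terminal point of $g$ past that of $f$. This lowers $t$ by $2$ and creates one negative crossing, which adds $-f\otimes g$ to $\kappa$. Neither move changes \eqref{average}.
\end{proof}

We call $(L^\circ(S),P_S,\rho,\sigma,\db{-,-})$ the \emph{path datum of $S$}. Statements about the double bracket itself are understood with $\frac12\in\Bbbk$. We shall see that the other weaving operations have integer structure constants, and this defines them over every $\Bbbk$.

All five operations are sums of local terms. They are therefore preserved by an orientation-preserving embedding of surfaces that takes the windows in question to windows.

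\subsection{Taut curves}
Let $C$ be a compact properly embedded one-manifold in a surface $\Sigma$, and let $S$ be $\Sigma$ cut along $C$. Each component of $C$ has two \emph{copies} in $\partial S$. A curve transverse to $C$ is divided by its crossings with $C$ into \emph{segments}, which are paths in $S$. Call the curve \emph{taut} if no segment between consecutive crossings is homotopic in $S$, with fixed endpoints, to a path in one copy. We write $*$ for concatenation from left to right, and a bar for reversal.

\begin{lem}\label{taut}
Suppose that no closed component of $C$ is contractible in $\Sigma$.
\begin{enumerate}
\item A taut loop has the least number of crossings with $C$ in its free homotopy class.
\item Let $\gamma,\gamma'$ be freely homotopic taut loops that meet $C$. After a cyclic renumbering, their $k$th crossings are joined by a path $\lambda_k$ in $C$ and have the same direction, and their segments satisfy $\gamma'_k\simeq\ol{\lambda_k}*\gamma_k*\lambda_{k+1}$ in $S$. The same holds for homotopic taut paths with endpoints off $C$, with no renumbering and with constant $\lambda$'s at the two ends.
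\item Two loops in $S$ are freely homotopic in $\Sigma$ if and only if they are related by free homotopies in $S$ and by transfers of a loop from one copy of a component of $C$ to the other.
\end{enumerate}
\end{lem}

This is a standard consequence of the action on the dual tree \cite{Ser80}. A proof is given in the Appendix.

\subsection{The Lie bialgebra of a surface with gates}
Let $I$ be a set of gates for the path datum of a surface $S$. Form an oriented surface $S_I\supset S$ by attaching, for each $i\in I$, a band from the window of $i^-$ to the window of $i^+$. Joining consecutive letters through the bands defines maps
\[\iota\colon W\to L^\circ(S_I),\qquad\iota\colon T(x,y)\to P_{S_I}(x,y).\]

\begin{thm}\label{embedding}
The maps $\iota$ send distinct basis elements to distinct basis elements, and they carry the weaving operations to the operations of the path datum of $S_I$. In particular, \eqref{bracket}--\eqref{coaction} have integer structure constants, and $(W,\{-,-\},\Delta)$ is a graded involutive Lie bialgebra over every $\Bbbk$.
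\end{thm}

\begin{proof}
Apply Lemma \ref{taut} to $S_I$, cut along one transverse arc in each band. The copies of these arcs are the windows of the gates. A letter joins a source window to a sink window, so the curve of every word is taut. By (1), the loop of a cyclic word is not homotopic into $S$, and so it is not contractible. By (2), the class of the curve determines the word, since the $\lambda_k$ lie in windows. Loops in windows are contractible. Hence, by (3), distinct non-contractible classes of $S$ remain distinct and non-contractible in $S_I$. This proves the first assertion.

To compare the operations, work over $\Z[\frac12]$. Draw the given loops and words in general position, so that all their passages through a band follow distinct parallel lanes. All crossings then lie in $S$, and any two letters have four distinct endpoints. Sort the crossings by the letters or loops on which they lie. The sums over crossings that define $[-,-]$, $\delta$, $\rho$, $\sigma$ and $\kappa$ on $S_I$ become the formulas of Section \ref{algebra}, with $\kappa$ in place of $\db{-,-}$. It remains to add up the $s$-terms and $t$-terms of \eqref{average}.

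Suppose that the letters in positions $k$ and $l$ start at the same gate. This happens exactly when the letters in positions $k-1$ and $l-1$ end at that gate. The two lanes are parallel and are travelled in the same direction. So the value of $s$ for the pair $(k,l)$ equals the value of $t$ for the pair $(k-1,l-1)$. Substituting in each formula, we find that the $s$-term of the first pair and the $t$-term of the second are multiples of the same element, namely
\[
\begin{array}{ll}
|g_lG_lf_kF_k|&\text{in \eqref{bracket}},\\[2pt]
|f_k\cdots f_{l-1}|\otimes|f_l\cdots f_{k-1}|&\text{in \eqref{cobracket}},\\[2pt]
w_{<l}\,f_kF_k\,g_l\,w_{>l}&\text{in \eqref{action}},\\[2pt]
|f_k\cdots f_{l-1}|\otimes u_{<k}\,f_l\,u_{>l}&\text{in \eqref{coaction}},\\[2pt]
u_{<k}\,g_l\,w_{>l}\otimes w_{<l}\,f_k\,u_{>k}&\text{in \eqref{double}}.
\end{array}
\]
Their coefficients are $\frac12s$ and $-\frac12t$, so they cancel. The only terms left come from two letters that share a free window. This occurs only in \eqref{double}, and leaves $\frac12s(u,w)\,w\otimes u-\frac12t(u,w)\,u\otimes w$. That is the correction term of \eqref{average} on $S_I$.

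Thus $\iota$ preserves all the operations. The structure constants of \eqref{bracket}--\eqref{coaction} are among those of $S_I$, so they are integers. Over any $\Bbbk$ the map $\iota$ is split injective, and so are its tensor powers. The identities of Theorem \ref{GT} for $S_I$ therefore hold in $W$.
\end{proof}

\section{Splitting the Goldman--Turaev Lie Bialgebra}\label{split}

Let $C$ be any compact properly embedded one-manifold in $\Sigma$. Fix disjoint finite sets of sources and sinks in $\partial\Sigma\setminus C$; they may be empty. Realize the cut surface $S$ as the closure of the complement of a thin neighborhood $C\times[-1,1]$.

Choose a finite set $I$ of interior points of $C$, each with a normal direction, so that both directions occur on every component. Two points on each component are enough. The fiber through $i\in I$, run in the chosen direction, is a path $b_i$ from a point $i^-\in\partial S$ to a point $i^+\in\partial S$. We regard $(i^-,i^+)$ as a gate of $S$. The free sources and sinks of $S$ are those of $\Sigma$. Inserting the paths $b_i$ between letters defines
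\[\varphi\colon W\to L^\circ(\Sigma),\qquad\varphi\colon T(x,y)\to P_\Sigma(x,y).\]

\subsection{The splitting theorem}
Let $i,j$ be oppositely directed gates on one component $c$ of $C$, and let $\omega$ be a path in $c$ from $i$ to $j$. One copy $\omega^+$ of $\omega$ runs from $i^+$ to $j^-$, and so is a letter. The other copy $\omega^-$ runs from $i^-$ to $j^+$. The \emph{U-turn relations} of $\omega$ are the elements
\begin{gather}
(\cdots f\;\omega^+\,g\cdots)-(\cdots(f*\omega^-*g)\cdots),\label{U1}\\
|f\,\omega^+|-f*\omega^-.\label{U2}
\end{gather}
In \eqref{U1} the first word is linear or cyclic and has at least three letters. In \eqref{U2} the loop $f*\omega^-$ is an element of $L^\circ(S)$.

\begin{thm}\label{splitting}
The maps $\varphi$ are surjective and carry the weaving operations to those of the path datum of $\Sigma$. In particular, $\varphi\colon W\to L^\circ(\Sigma)$ is a morphism of Lie bialgebras over every $\Bbbk$. The kernels are spanned by the U-turn relations.

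If a component $c$ carries exactly two gates $i,j$, only the following paths in $c$ are needed: an embedded arc $\omega$ from $i$ to $j$, its reverse $\ol\omega$, and, when $c$ is closed, the other embedded arc $\eta$ from $i$ to $j$.
\end{thm}

\begin{proof}
The union of $S$ with thin neighborhoods of the $b_i$ is a copy of $S_I$ in $\Sigma$. The map $\varphi$ is $\iota$ followed by the map induced by this embedding, so it preserves the operations by Theorem \ref{embedding}. We determine its image and kernel in three steps.

\emph{Step 1: a presentation of the fundamental groupoid.} Let $\Pi$ be the full subgroupoid of the fundamental groupoid of $\Sigma$ on the points of $S$. Let $\mathcal C$ be the \emph{category} obtained from the fundamental groupoid of $S$ by freely adjoining arrows $b_i\colon i^-\to i^+$, without inverses. Each morphism of $\mathcal C$ has a unique expression $f_0b_{i_1}f_1\cdots b_{i_n}f_n$, where the $f_k$ are homotopy classes of paths in $S$. We claim that $\Pi$ is the quotient of $\mathcal C$ by the relations
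\begin{equation}\label{relation}
b_i\,\omega^+\,b_j=\omega^-,
\end{equation}
all of which hold in $\Pi$.

Suppose first that each component has two gates, and impose only the relations for $\omega$, $\ol\omega$ and $\eta$. Put $\beta=\omega^+b_j\ol{\omega^-}$. The relation for $\omega$ says that $b_i\beta=1$. Since $(\ol\omega)^\pm=\ol{\omega^\mp}$, the relation for $\ol\omega$ says that $\beta b_i=1$. Together they make $b_i$ invertible and eliminate the generator
\[b_j=\ol{\omega^+}\,b_i^{-1}\,\omega^-.\]
If $c$ is closed, the loop $\ell=\eta*\ol\omega$ generates $\pi_1(c,i)$. Let $\ell^\pm$ be its copy based at $i^\pm$. The relation for $\eta$ now reads
\[b_i\,\ell^+\,b_i^{-1}=\ell^-.\]
Up to homotopy equivalence relative to $S$, the surface $\Sigma$ is obtained from $S$ by attaching one $1$-cell $b_i$ for each component of $C$, and one $2$-cell along this last relation for each closed component. By van Kampen's theorem we have obtained a presentation of $\Pi$.

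If there are more gates, select an opposite pair on each component. Any other gate $h$ is opposite to a selected one, and a single relation \eqref{relation} eliminates $b_h$. So a subset of the relations already presents $\Pi$. This proves the claim.

\emph{Step 2: paths.} The morphisms of $\mathcal C$ from $x$ to $y$ form the basis of $T(x,y)$, and those of $\Pi$ form the basis of $P_\Sigma(x,y)$. By Step 1, the second set is the quotient of the first by the substitutions \eqref{relation}. Hence $\varphi$ is onto $P_\Sigma(x,y)$, and its kernel is spanned by the corresponding differences. These are the elements \eqref{U1}.

\emph{Step 3: loops.} For a category $\mathcal A$, let $|\mathcal A|$ be the set of its endomorphisms modulo the equivalence relation generated by $ab\sim ba$. Every component of $\Sigma$ meets $S$, so $|\Pi|$ is the set of free homotopy classes of loops in $\Sigma$. The set $|\mathcal C|$ is the disjoint union of the free homotopy classes of loops in $S$ and the cyclic words. Here an endomorphism $f_0b_{i_1}\cdots b_{i_n}f_n$ with $n\geq1$ corresponds to $|(f_n*f_0)f_1\cdots f_{n-1}|$.

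By Step 1, $|\Pi|$ is the quotient of $|\mathcal C|$ by the identifications
\[|b_i\,\omega^+b_j\,a|\sim|\omega^-a|,\]
where $a$ is any morphism of $\mathcal C$ from $j^+$ to $i^-$. The difference of the two sides is \eqref{U2} if $a$ is a path in $S$, and \eqref{U1} otherwise. So $\Bbbk|\mathcal C|\to\Bbbk|\Pi|$ is onto, and these differences span its kernel. Finally, the contractible classes of $S$ map onto the contractible classes of $\Sigma$. Dividing both sides by these classes gives the statement for $W\to L^\circ(\Sigma)$.
\end{proof}

The theorem and Step 1 recover the path datum and the fundamental groupoid of $\Sigma$ from those of $S$. The output can therefore serve as the input of a further gluing.

\begin{rmk}
One can also cut along a finite graph in the interior of $\Sigma$. Remove a small disc around each vertex $p$, and apply Theorem \ref{splitting} to the arcs that remain. Filling in the disc adds one relation $r_p=1$ in Step 1, where $r_p$ is an endomorphism in $\mathcal C$ representing its boundary. So $W\to L^\circ(\Sigma)$ is again a surjective morphism. Its kernel is spanned by the U-turn relations and the elements $|r_pa|-|a|$. This applies, for instance, to the edges of a triangulation of a closed surface.
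\end{rmk}

\begin{exm}
Cut the torus $\mathbb R^2/\Z^2$ along a vertical circle, and consider a gate at the origin pointing to the right. Let $x_m$ be the letter given by the segment from $(0,0)$ to $(1,m)$. For $m>n$, formula \eqref{average} gives
\[\db{x_m,x_n}=-\tfrac12x_n\otimes x_m-\sum_{0<l<m-n}x_{n+l}\otimes x_{m-l}-\tfrac12x_m\otimes x_n.\]
Hence $\{|x_m|,|x_n|\}=-\sum_{0\leq l<m-n}|x_{n+l}x_{m-l}|$. Applying $\varphi$, we recover Goldman's formula $[(1,m),(1,n)]=(n-m)\,(2,m+n)$.
\end{exm}

\begin{rmk}\label{comparison}
Let $C$ be one separating curve. Cyclic words then alternate between the two sides. If no gate occurs twice among the words involved, only the operation $\kappa$ enters, and \eqref{bracket} and \eqref{cobracket} are the operations of \cite{AR26}. Since $I$ can be any sufficiently large finite set, Theorem \ref{splitting} contains the morphism property for all such words. Our U-turn relations are relations (13)--(15) of \cite{AR26}. Their relations (11) and (12), which slide an endpoint along $C$, are not needed here.

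When a point is repeated, \cite{AR26} sets the double bracket to zero, and the morphism property fails. Let $C$ split a closed surface of genus two into one-holed tori $\Sigma_1,\Sigma_2$, and take $a\neq b$ in $C$. Choose a path $g$ in $\Sigma_2$ from $b$ to $a$. Choose paths $f,f'$ in $\Sigma_1$ from $a$ to $b$ such that $f*g$ and $f'*g$ have algebraic intersection number $1$. With the zero convention, the words $(f,g)$ and $(f',g)$ have bracket $0$. But the coefficients of $[f*g,f'*g]$ add up to $1$, and all its terms are non-zero in homology. So it is non-zero in $L^\circ(\Sigma)$.

The zero convention also violates the double Jacobi identity. Number five consecutive points of a boundary interval $1,\dots,5$, and let $e_{kl}$ be the path from $k$ to $l$ parallel to the interval. For the triple $e_{14},e_{13},e_{25}$, two of the three terms of that identity vanish by convention. The third is $\pm e_{14}\otimes e_{23}\otimes e_{15}$, up to a permutation of the factors.
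\end{rmk}

\subsection{Normal forms}
Assume now that no closed component of $C$ is contractible, and that each component carries exactly two gates. Call a cyclic word \emph{reduced} if none of its letters has the form $\omega^+$. Equivalently, its loop is taut. Let $i$ be a gate on a closed component $c$, and let $\ell$ generate $\pi_1(c,i)$. A \emph{slide} at a passage through $i$ is the substitution
\[|\cdots f\;g\cdots|\longmapsto|\cdots(f*\ell^-)\,(\ol{\ell^+}*g)\cdots|.\]
In a word of length one, both changes are made to the single letter. Slides preserve reducedness.

Let $\ol W$ be the quotient of $W$ in which non-reduced words are zero, words related by a slide are equal, and $(\ell^+)^m=(\ell^-)^m$ in $L^\circ(S)$ for all $\ell$ and $m$. It has a basis $\mathcal B$ consisting of the classes of reduced words and of non-contractible loops in $S$. Let $\mathcal F_n\subset L^\circ(\Sigma)$ be the span of the loops that cross $C$ at most $n$ times.

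\begin{thm}\label{normalform}
\leavevmode
\begin{enumerate}
\item Concatenation is a bijection from $\mathcal B$ to the set of non-contractible free homotopy classes of $\Sigma$. It takes an element of degree $n$ to a class whose geometric intersection number with $C$ is $n$.
\item We have $[\mathcal F_m,\mathcal F_n]\subset\mathcal F_{m+n}$ and $\delta\mathcal F_n\subset\sum_k\mathcal F_k\otimes\mathcal F_{n-k}$. The operations of $W$ descend to $\ol W$, and $\varphi$ induces an isomorphism of graded Lie bialgebras $\ol W\cong\gr_{\mathcal F}L^\circ(\Sigma)$.
\end{enumerate}
\end{thm}

\begin{proof}
By the proof of Theorem \ref{splitting}, every class comes from a loop in $S$ or from a cyclic word. A U-turn relation shortens a non-reduced word by two letters, so the map in (1) is onto. Lemma \ref{taut}(1) gives the intersection number. In degree $0$, Lemma \ref{taut}(3) shows that distinct elements of $\mathcal B$ have distinct non-contractible images. In positive degree we use Lemma \ref{taut}(2). A component has only one gate in each direction, so every $\lambda_k$ is a loop at a gate. Two reduced words with the same image therefore differ by slides. This proves (1).

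By (1), $\mathcal F_n$ is the image of the part of $W$ of degree at most $n$. Since $W$ is graded and $\varphi$ is a morphism, the two inclusions follow, and $\varphi$ induces a surjective morphism $W\to\gr_{\mathcal F}L^\circ(\Sigma)$. This morphism kills the non-reduced words. It takes the other basis elements to basis elements, with the fibers described in (1). Its kernel is therefore the kernel of $W\to\ol W$.
\end{proof}

\section{Splitting the Skein Algebra}\label{skein}

We return to arbitrary $C$ and $I$, as at the start of Section \ref{split}. Let $R$ be a commutative ring with elements $z,d$ and a unit $v$ such that $v^{-1}-v=zd$. The HOMFLYPT skein algebra $\Sk(\Sigma)$ is spanned over $R$ by the isotopy classes of oriented links in $\Sigma\times(0,1)$, including the empty link, subject to
\begin{equation}\label{homfly}
v^{-1}K_+-vK_-=zK_0,\qquad K\sqcup\bigcirc=dK.
\end{equation}
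Here $K_+,K_-,K_0$ differ in a ball by a positive crossing, a negative crossing and the oriented smoothing. The circle $\bigcirc$ is an unknot in a ball disjoint from $K$. The product $KK'$ places $K$ above $K'$.

\subsection{One-way links}
Thicken the gates to disjoint open intervals $J_i\subset C$. Put $Y=C\times(0,1)$, and call $J_i\times(0,1)$ the \emph{door} of $i$. A link is \emph{one-way} if it is transverse to $Y$, meets $Y$ only in doors, and crosses each door in the direction of its gate. Let $\cQ$ be the $R$-module spanned by one-way links, modulo isotopy through one-way links and modulo \eqref{homfly} in balls disjoint from $Y$. Stacking makes $\cQ$ an algebra. It is graded by the numbers $\mathbf n=(n_i)_{i\in I}$ of points in the doors.

This algebra depends only on $S$ and its gates. Let $\Sk(S;\mathbf n)$ be the skein module of tangles over $S$ with $n_i$ fixed initial points over the window of $i^+$ and $n_i$ matching terminal points over that of $i^-$. Every one-way link can be moved so that it meets the doors in these points. A one-way isotopy between two such links traces a braid $\beta$ in the doors, and it conjugates the tangle by $\beta$. Hence
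\begin{equation}\label{hecke}
\cQ=\bigoplus_{\mathbf n}\Sk(S;\mathbf n)\Big/\Big\langle\beta A-A\beta\;:\;A\in\Sk(S;\mathbf n),\ \beta\in\bigotimes_{i\in I}H_{n_i}\Big\rangle.
\end{equation}
Here the Hecke algebra $H_n$ is the group algebra of the braid group on $n$ strands, modulo the first relation of \eqref{homfly}.

Let $K$ be a link transverse to $Y$. Suppose that $E$ is an embedded half-disc whose boundary consists of the two arcs $a=E\cap Y$ and $b=E\cap K$. The \emph{U-turn move} along $E$ pushes $b$ across $E$ to the other side of $Y$. It removes two points of $K\cap Y$ and fixes the others, so it takes one-way links to one-way links. On tangles, it deletes an arc parallel to one copy of $a$ and joins two ends along the other copy, as in \eqref{U1} and \eqref{U2}.

\begin{thm}\label{skeinsplitting}
The natural map $\Phi\colon\cQ\to\Sk(\Sigma)$ is a surjective morphism of algebras. Its kernel is spanned by the differences of one-way links related by a U-turn move.
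\end{thm}

The theorem rests on the following lemma.

\begin{lem}\label{isotopy}
Two one-way links that are isotopic in $\Sigma\times(0,1)$ are related by one-way isotopies and by U-turn moves, and their inverses, between one-way links.
\end{lem}

\begin{proof}
Write $\sim$ for the equivalence relation generated by these operations.

\emph{Step 1: moving one point.} Let $K$ be one-way and let $p\in K\cap Y$. Let $a\subset Y$ be an embedded arc that meets $K$ only in $p$, and that runs from $p$ to a point $p'$ in a door of the same direction. Let $K'$ be obtained by dragging the strand through $p$ along $a$. We show that $K\sim K'$.

The component of $Y$ containing $a$ has a door of the opposite direction. After an isotopy of $a$ that avoids the other points of $K\cap Y$, we may assume that $a$ passes through a point $q$ of that door. Take a collar $Y\times[-1,1]$ in which $K$ is a product, with the strand through $p$ running upwards. Inside the rectangle $a\times[-1,1]$, replace this strand by a zigzag. The zigzag crosses $Y$ upwards at $p$, downwards at $q$ and upwards at $p'$, and then returns to $(p,1)$ above its first turn. The resulting link $K''$ is one-way. Its two turns cut off half-discs in the rectangle. The U-turn move that cancels $q$ and $p'$ gives $K$, and the move that cancels $p$ and $q$ gives $K'$, both up to one-way isotopy. So $K\sim K''\sim K'$.

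\emph{Step 2: isotopies transverse to $Y$.} Suppose that two one-way links are isotopic through links transverse to $Y$. The isotopy traces a path of configurations of directed points in $Y$. This path is homotopic, with fixed ends, to a sequence of motions as in Step 1. Indeed, such motions can take each point to its final position, which leaves a pure braid in $Y$. By the Fadell--Neuwirth fibrations, pure braids are generated by motions of one point along a simple loop that avoids the others. Such a loop is the union of two arcs as in Step 1, since we may divide it at a second point of the door where it starts.

By the isotopy extension theorem, $K\mapsto K\cap Y$ is a fibration from transverse links to configurations of directed points. So lifts of homotopic paths, starting at the same link, end at links that are isotopic with their intersection with $Y$ fixed. Step 1 now shows that the two given links are equivalent.

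\emph{Step 3: arbitrary isotopies.} Any link transverse to $Y$ can be made one-way by an ambient isotopy that preserves $Y$ and is supported near it. One moves each intersection point to a door of the right direction. By Step 2, the $\sim$-class of the result is independent of the choices and is constant along transverse isotopies. A generic isotopy is transverse to $Y$ except at finitely many times, and at each of them it performs a U-turn move or its inverse. An ambient isotopy preserving $Y$ carries the half-disc of such a move to another such half-disc. So the class does not change at those times either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{skeinsplitting}]
The map $\Phi$ preserves stacking, and it is onto by Step 3 above. By Lemma \ref{isotopy}, the quotient of $\cQ$ by the U-turn moves is the span of all isotopy classes of links, modulo those relations \eqref{homfly} that involve one-way links and a ball disjoint from $Y$. Every relation \eqref{homfly} is isotopic to one of these. First move its ball off $Y$, and then make the links one-way by an isotopy that fixes the ball. So this quotient is $\Sk(\Sigma)$.
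\end{proof}

\subsection{The coproduct and the classical limit}
Now take $R=\Bbbk[z]$, $v=1$ and $d=0$. We recall the state sum of Jaeger and Turaev \cite{Jae89,Tur91}. A \emph{labelling} of a link diagram $D$ assigns $1$ or $2$ to each edge, so that one of the following holds at every crossing.
\begin{enumerate}
\item Each strand keeps its label.
\item The upper strand enters with the larger label, and the two strands exchange their labels. The crossing is then said to be \emph{cut}.
\end{enumerate}
Smooth the cut crossings, and let $D_1$ and $D_2$ be the diagrams formed by the edges labelled $1$ and $2$. Let $\epsilon(p)$ be the sign of a crossing, with the upper branch first. Put
\begin{equation}\label{statesum}
\nabla(D)=\sum_{\text{labellings}}\Big(\prod_{p\text{ cut}}\epsilon(p)z\Big)\,D_1\otimes D_2.
\end{equation}
On $\Sk(\Sigma)$ this is Turaev's coproduct, with his two parameters both equal to $z$.

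\begin{thm}\label{quantization}
Formula \eqref{statesum} makes $\cQ$ a graded bialgebra, and $\Phi$ is a morphism of bialgebras. There is an algebra isomorphism $\cQ/z\cQ\cong\Sym(W)$ under which $\Phi$ reduces to $\Sym(\varphi)$. If $K,K'$ are one-way knots with classes $w,w'\in W$, then
\[KK'-K'K=zA,\qquad(\nabla-\nabla^{\mathrm{op}})(K)=zB,\]
for elements $A\in\cQ$ and $B\in\cQ\otimes_R\cQ$ that reduce modulo $z$ to $\{w,w'\}$ and $\Delta w$.
\end{thm}

This is the sense in which $\cQ$ quantizes $W$. We do not claim that $\cQ$ is free of $z$-torsion.

\begin{proof}
By \eqref{hecke}, $\cQ$ is spanned by the diagrams on $S_I$ that run forwards through the bands. The relations are isotopy, the Reidemeister moves and \eqref{homfly} inside $S$, together with the passage of a crossing through a band. If $D$ is such a diagram, so are $D_1$ and $D_2$, and their degrees add up to that of $D$. Passing a crossing through a band preserves the labellings and the classes of $D_1$ and $D_2$. The other relations are local and are checked in the Appendix. So $\nabla$ is well defined on $\cQ$. It commutes with $\Phi$ because the same formula is used on both sides.

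Both $(\nabla\otimes1)\nabla$ and $(1\otimes\nabla)\nabla$ equal the analogous sum over labellings by $1,2,3$. The counit is $1$ on the empty link and $0$ on all other links. For multiplicativity, place a diagram $D$ over a diagram $D'$. At a self-crossing of $D$, the incoming and outgoing labels have the same sum. At a crossing with $D'$, the label on $D$ drops if the crossing is cut, and is unchanged otherwise. The total change on $D$ is zero, so no crossing between $D$ and $D'$ is cut. Hence $\nabla(DD')=\nabla(D)\nabla(D')$.

Modulo $z$, the relations \eqref{homfly} allow all crossing changes and kill any tangle with a contractible closed component. A basis element of $\Sk(S;\mathbf n)/z$ thus consists of a multiset of non-contractible classes of $S$, together with a system of homotopy classes of paths matching the initial points to the terminal points. Braids act by permuting the points in each door. An orbit of such systems under conjugation is a multiset of cyclic words. By \eqref{hecke}, $\cQ/z\cQ\cong\Sym(W)$. In the same way $\Sk(\Sigma)/z\cong\Sym(L^\circ(\Sigma))$, and $\Phi$ becomes $\Sym(\varphi)$.

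To pass from $KK'$ to $K'K$, change the crossings between $K$ and $K'$ one at a time. A crossing $p$ contributes $\epsilon(p;K,K')z$ times a one-way knot in the class $K_pK'$ of $S_I$. So the reduction of $A$ lies in $W$, and its image under $\iota$ is $[\iota w,\iota w']$. By Theorem \ref{embedding} it equals $\{w,w'\}$.

Finally, the labellings of $K$ without a cut give $K\otimes1+1\otimes K$. For each crossing $p$, exactly one labelling cuts $p$ alone. It gives the label $1$ to the subloop that leaves $p$ along the upper branch. All other labellings contribute multiples of $z^2$. So the reduction of $B$ lies in $W\otimes W$ and has image $\delta(\iota w)$. By Theorem \ref{embedding} it equals $\Delta w$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{taut}]
We may assume that $\Sigma$ is connected. In the universal cover, call the components of the preimage of $C$ \emph{walls}, and call the pieces they cut out \emph{chambers}. Since $\pi_1(\Sigma)$ is torsion-free, each wall is a properly embedded line or arc. It is therefore simply connected and separating. The chambers and walls are thus the vertices and edges of a tree. By van Kampen's theorem, the fundamental group of the cover is the free product of those of the chambers. So the chambers are simply connected, and they are universal covers of components of $S$.

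A segment is homotopic into one copy exactly when its lift starts and ends on the same wall. Hence a curve is taut exactly when its lift defines an edge path without backtracking.

Let $\gamma$ be a taut loop with $n\geq1$ crossings, and let $g$ be the deck transformation associated with a lift of $\gamma$. This lift defines a line in the tree which $g$ translates by $n$. The line is therefore the axis of $g$, and $g$ moves every vertex a distance at least $n$. A homotopic loop with $m$ crossings yields a vertex that $g$ moves a distance at most $m$. This proves (1).

If $\gamma'$ is taut and homotopic to $\gamma$, it has a lift with the same deck transformation, and so with the same axis. The two lifts cross the same walls in the same order and direction. Join corresponding crossings by paths in the walls, equivariantly under $g$, and let $\lambda_k$ be their projections. Since the chambers are simply connected, we obtain (2) for loops. For paths, replace the axis by the unique edge path without backtracking between the chambers of the two endpoints.

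In (3), the stated moves are homotopies in $\Sigma$. Conversely, two loops in $S$ that are freely homotopic in $\Sigma$ have lifts with the same deck transformation $g$. Then $g$ preserves the chambers containing these lifts, and so it preserves every wall and chamber between them. In each of these walls, a path from a point $x$ to $gx$ projects to a loop in $C$. In each of these chambers, any two paths of the form $x\to gx$ project to freely homotopic loops of $S$. This gives the required sequence of moves.
\end{proof}

\begin{proof}[Local invariance of \eqref{statesum}]
This verification is due to Jaeger and Turaev \cite{Jae89,Tur91}. We repeat it to show that it uses only relations inside the given disc. Fix the labels on the boundary of the disc and outside it.

\emph{Skein relations.} A trivial circle passes to $D_1$ or $D_2$, and so contributes zero. Next consider $D_+-D_--zD_0$. If the two incoming labels agree, we obtain the skein relation in one tensor factor. Suppose that they differ. If the outgoing labels follow the crossing strands, then $D_+$ and $D_-$ contribute equally and $D_0$ does not contribute. If they follow the smoothing, then exactly one of $D_\pm$ admits a cut, and $D_+-D_-$ contributes $z$ times the term of $D_0$.

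\emph{First move.} Cutting the crossing of a kink splits off a trivial circle and contributes zero. Otherwise the kink can be removed in $D_1$ or $D_2$.

\emph{Second move, with either orientation.} The labellings without a cut correspond to those of the diagram without the two crossings. The label of the upper strand drops at each cut, so the two crossings cannot both be cut. If the upper strand runs from $2$ to $1$ and the lower from $1$ to $2$, either crossing may be cut. These two labellings have opposite signs. They give the same $D_1$ and $D_2$ up to a first move, so they cancel.

\emph{Third move.} Given all oriented second moves, it suffices to check the braid relation with three positive crossings \cite{Pol10}. Record the labels from left to right, with the strands running upwards. A positive crossing acts on unequal labels by
\[(12)\mapsto(21),\qquad(21)\mapsto(12)+z(21).\]
On equal labels it leaves a positive crossing in the corresponding tensor factor. If all three labels agree, we obtain the braid relation in that factor. Otherwise, let $\tau$ be the positive crossing of the two equally labelled strands, so that $\tau^2=1+z\tau$. Both sides of the braid relation then act by
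\begin{align*}
(112)&\mapsto\tau(211),&(122)&\mapsto\tau(221),\\
(121)&\mapsto\tau(121)+z\tau(211),&(212)&\mapsto\tau(212)+z\tau(221),\\
(211)&\mapsto\tau(112)+z\tau(121)+z\tau^2(211),&(221)&\mapsto\tau(122)+z\tau(212)+z\tau^2(221).
\end{align*}
This completes the verification.
\end{proof}

\end{document}
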